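\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist{leftmargin=*}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rH}{\mathrm{H}}
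\newcommand{\rh}{\mathrm{h}}
\newcommand{\Sfin}{\cS^{\mathrm{fin}}_\ast}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{ho}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\title{A short construction of $k$-invariants for $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz, Nuiten and Prasma proved that the tower of homotopy $(m,n)$-categories of an $(\infty,n)$-category has functorial, multiplicative $k$-invariants, with coefficients in local systems of abelian groups. We give a short proof. Beyond the foundations of enriched $\infty$-categories, the construction uses only the Hurewicz theorem and the fact that pullbacks and sequential limits of simply connected spaces are connected. The coefficients are identified using the fact that looping inverts monomorphisms.
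\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A space $X$ is the limit of its truncations $\tau_{\leq a}X$. Above the fundamental groupoid, each truncation is built from the previous one out of linear data: for $a\geq 2$, a map to $\tau_{\leq a}X$ amounts to a map to $\tau_{\leq a-1}X$ together with a trivialization of the pullback of the class
$$
k_a\in \rH^{a+1}\big(\tau_{\leq a-1}X,\pi_a(X)\big).
$$
For an $(\infty,n)$-category $\cC$, the role of $\tau_{\leq a}X$ is played by the \textbf{homotopy $(n+a,n)$-category} $\Ho_{(n+a,n)}\cC$, in which the spaces of $n$-morphisms have been $a$-truncated. Our aim is a short proof of the following theorem of Harpaz, Nuiten and Prasma.

\begin{thm}[{\cite[Theorems 1.2 and 5.2]{HNP20}}]\label{t:main}
Every $(\infty,n)$-category $\cC$ is the limit of the tower $\{\Ho_{(n+a,n)}\cC\}_{a\geq 1}$. For each $a\geq 2$ there are a parametrized spectrum $\rH\pi_a(\cC)$ in $\Cat_{(\infty,n)}$ with base $\Ho_{(n+1,n)}\cC$ and a Cartesian square
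$$\xymatrix{
\Ho_{(n+a,n)}\cC\ar[d]\ar[r] & \Ho_{(n+1,n)}\cC\ar[d]^0\\
\Ho_{(n+a-1,n)}\cC\ar[r]_-{k_a} & \Omega^\infty\big(\Sigma^{a+1}\rH\pi_a(\cC)\big).
}$$
The tower, the spectra and the squares together form a functor of $\cC$ which preserves finite products. In particular, they form a multiplicative abstract Postnikov tower on $\Cat_{(\infty,n)}$.
\end{thm}

We also reprove the accompanying description of the coefficients, which makes $k_a$ a class in $\rH^{a+1}\big(\Ho_{(n+a-1,n)}\cC,\pi_a(\cC)\big)$.

\begin{thm}[{\cite[Corollaries 5.13 and 5.16]{HNP20}}]\label{t:coefficients}
Parametrized spectra over an $(\infty,n)$-category $\cB$ carry a $t$-structure whose heart is the category of local systems of abelian groups on $\cB$. The spectrum $\rH\pi_a(\cC)$ lies in the heart. It corresponds to the local system $\pi_a(\cC)$ on $\Ho_{(n+1,n)}\cC$ which is the usual one for $n=0$ and is given recursively by $\pi_a(\cC)_{x,y}=\pi_a(\cC(x,y))$.
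\end{thm}

The case $n=1$ goes back to Dwyer--Kan--Smith \cite{DKS86}, and the general statement was formulated by Lurie \cite[\S 3.5]{Lur09b}. The only proof for all $n$ that we know of is the one in \cite{HNP20}. More recently, Balderrama--Pstr\k{a}gowski \cite{BP26} have obtained generalized Postnikov squares of $(\infty,1)$-categories by applying product-preserving functors to mapping spaces. Kositsyn \cite{Kos25} has described parametrized spectra over an $(\infty,n)$-category by means of a twisted arrow category, and uses Theorem \ref{t:main} in his applications.

We keep the starting point of \cite{HNP20}: take the Postnikov diagram of each mapping object, complete the resulting enriched categories, and induct on $n$. The difficulty is that completion does not preserve limits. In \cite[\S 4]{HNP20} this is handled in three stages. The limit conditions are first proved before completion. They are then carried across the completion by a theory of isofibrations, consisting of a lifting lemma, a cube lemma and a tower lemma. Finally, the construction of the completion is analyzed to obtain the connectivity needed for the next inductive step.

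Our observation is that connectivity should come first, because it makes the other two stages unnecessary. The enriched categories in the diagram all have the same homotopy category. After completion, their spaces of objects therefore have the same fundamental groupoid, over which they have simply connected fibers. A pullback or sequential limit of simply connected spaces is connected, so forming the limit creates no new objects. This one argument (Lemma \ref{l:limits}) proves that the squares are Cartesian, that the coefficients are spectra and that the tower converges.

The remaining parts of the proof also become shorter. For spaces, the strict simplicial model and the recognition theorem for $\Gamma$-objects used in \cite{HNP20} are replaced by the known device of truncating a pushout (cf.\ \cite[\S 6]{BDG04} and \cite[\S 7.4.1]{Lur17}). Carried out stably, it produces the spectrum and the $k$-invariant at once. For Theorem \ref{t:coefficients}, we identify the tangent bundle of enriched $\infty$-categories by writing down two inverse functors. This needs no rectification to model categories, no differentiability and no square zero tensor product. The underlying idea, that a fully faithful functor becomes invertible after looping, goes back to our knowledge to \cite[\S 3.1]{HNP18}. No result of \cite{HNP18} or \cite{HNP20} is used in our proofs.

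\subsection*{Outline}
Section \ref{s:recollections} collects the standard facts that we use. Section \ref{s:towers} treats spaces and Section \ref{s:enriched} contains the inductive step, for an arbitrary enrichment. Theorem \ref{t:main} follows at the start of Section \ref{s:local}, the rest of which proves Theorem \ref{t:coefficients}.

\subsection*{Conventions}
Our references for $\infty$-categories are \cite{Lur09,Lur17}. We abbreviate `symmetric monoidal' to \textbf{SM}, and write $\cV^\cI=\Fun(\cI,\cV)$, with the pointwise tensor product. An SM $\infty$-category is \textbf{Cartesian} if its tensor product is the product. Between such $\infty$-categories, functors preserving finite products, and natural transformations of these, are SM in a unique way \cite[\S 2.4.1]{Lur17}. The $\infty$-category of spaces is $\cS$, and connected spaces are nonempty. Our numbering and description of \cite{HNP20} follow the arXiv version of November 2020.

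\section{Recollections on spectra and enriched categories}\label{s:recollections}

This section fixes notation and states the foundational results on which we rely.

\subsection{Parametrized spectra}
Let $\cV$ have finite limits and let $\Sfin$ be the $\infty$-category of finite pointed spaces. A \textbf{parametrized spectrum} in $\cV$ is a functor $E\colon\Sfin\lrar\cV$ which is excisive, i.e.\ takes pushouts to pullbacks. These form the \textbf{tangent bundle} $\cT\cV$ \cite[\S 7.3.1]{Lur17}. The \textbf{base} of $E$ is $E(\ast)$, and its zero section is the map $0\colon E(\ast)\lrar E(S^0)=\Omega^\infty E$. The parametrized spectra with base $B$ form a stable $\infty$-category $\cT_B\cV$, with suspension $(\Sigma E)(T)=E(\Sigma T)$.

For an $\infty$-category $\cD$, let $\Fam(\cD)\lrar\cS$ be the Cartesian fibration classified by $B\mapsto\cD^B$. An object is a family $E$ over some space $B$, with \textbf{stalks} $E_b\in\cD$. Functors and natural transformations in the variable $\cD$ act stalkwise. If $\cD$ has finite products, then so does $\Fam(\cD)$: one multiplies the bases and the stalks.

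By straightening, $\Fam(\cS_\ast)$ is the $\infty$-category of maps of spaces equipped with a section, and $\Fam(\Sp)\simeq\cT\cS$. Here the fiber of $E(T)\lrar B$ at $b$ is $\Omega^\infty(T\wedge E_b)$. The objects of $\Loc=\Fam(\Ab)$ are local systems of abelian groups. The Eilenberg--MacLane functor $\rH\colon\Loc\lrar\cT\cS$ preserves finite products, and identifies $\Loc$ with the families of spectra whose stalks are concentrated in degree $0$.

\subsection{Enriched $\infty$-categories}
Let $\cV$ be an SM $\infty$-category. Following Gepner--Haugseng \cite{GH15}, a \textbf{categorical algebra} $\CC$ in $\cV$ consists of a space $X=\Ob\CC$ and an algebra in $\cV$ over a nonsymmetric $\infty$-operad $\cO_X$, which encodes mapping objects $\CC(x,y)$ and their composition. The functor $\Ob\colon\Alg_{\Cat}(\cV)\lrar\cS$ is a Cartesian fibration, whose Cartesian arrows are the fully faithful functors.

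The \textbf{homotopy category} $\rh\CC$ has the same objects as $\CC$, and morphism sets $\pi_0\Map(1_\cV,\CC(x,y))$. A \textbf{Dwyer--Kan equivalence} is a fully faithful functor which is essentially surjective on homotopy categories. One calls $\CC$ \textbf{complete} if, for all $x,y$, the space of paths from $x$ to $y$ in $\Ob\CC$ maps by an equivalence to the union of the components of $\Map(1_\cV,\CC(x,y))$ that are invertible in $\rh\CC$. In that case the fundamental groupoid of $\Ob\CC$ is the groupoid of isomorphisms in $\rh\CC$:
\begin{equation}\label{e:core}
\tau_{\leq 1}\Ob\CC\simeq(\rh\CC)^{\simeq}.
\end{equation}
The complete categorical algebras span the $\infty$-category $\Cat(\cV)$ of \textbf{$\cV$-enriched $\infty$-categories}. We need the following facts.

\begin{enumerate}[label=(E\arabic*)]\setlength{\itemsep}{4pt}
\item\label{i:completion} \emph{Completion.} The inclusion $\Cat(\cV)\subseteq\Alg_{\Cat}(\cV)$ has a left adjoint $(-)^\wedge$, which is the localization at the Dwyer--Kan equivalences. The unit $\CC\lrar\CC^\wedge$ is a Dwyer--Kan equivalence \cite[\S 5.6]{GH15}.

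\item\label{i:limits} \emph{Limits.} Let $\{\CC_j\}$ be a diagram in $\Cat(\cV)$ and put $X=\lim_j\Ob\CC_j$. If $\lim_j\CC_j(x_j,y_j)$ exists for all $x,y\in X$, then $\lim_j\CC_j$ exists, has space of objects $X$, and has these limits as mapping objects.

Indeed, pull the diagram back to $\Alg_{\cO_X}(\cV)$ and take its limit there. This limit is computed on mapping objects \cite[\S 3.2.2]{Lur17}, so restriction along any map $Y\lrar X$ preserves it. It is thus a limit in $\Alg_{\Cat}(\cV)$ \cite[Propositions 4.3.1.5 and 4.3.1.10]{Lur09}, and it is complete because $\Cat(\cV)$ is reflective.

\item\label{i:tensor} \emph{Tensor products.} The $\infty$-category $\Cat(\cV)$ is SM \cite[\S 5.7]{GH15}, and its unit corepresents $\Ob$. Up to completion, the tensor product multiplies spaces of objects and tensors mapping objects. By \ref{i:limits}, it is Cartesian if $\cV$ is.

\item\label{i:change} \emph{Change of enrichment.} A lax monoidal functor $F\colon\cV\lrar\cW$ acts on categorical algebras by postcomposition: $F\CC$ has the same objects as $\CC$ and mapping objects $F(\CC(x,y))$. This preserves Dwyer--Kan equivalences and so induces $\Cat(F)\colon\CC\mapsto(F\CC)^\wedge$ \cite[Corollary 5.7.6]{GH15}. Monoidal natural transformations act by postcomposition as well, so $\Cat(-)$ takes monoidal adjunctions to adjunctions. If $\cV\subseteq\cW$ is a full monoidal subcategory, then $\Cat(\cV)\subseteq\Cat(\cW)$ is the full subcategory of those $\CC$ with mapping objects in $\cV$.
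\end{enumerate}

By definition of the pointwise tensor product, $\Alg_{\cO_X}(\cV^\cI)\simeq\Alg_{\cO_X}(\cV)^\cI$, naturally in $X$. A categorical algebra $\DD$ in $\cV^\cI$ is therefore a diagram $i\mapsto\DD_i$ of categorical algebras with a fixed space of objects. Completing each term defines a functor
\begin{equation}\label{e:L}
L\colon\Cat(\cV^\cI)\lrar\Cat(\cV)^\cI,\qquad (L\DD)_i=\DD_i^\wedge.
\end{equation}

\section{Postnikov towers with $k$-invariants}\label{s:towers}

In this section we recall from \cite[\S 3]{HNP20} how a tower and its $k$-invariants are organized into one diagram, and we construct this diagram for spaces.

Start with the category $\infty\to\dots\to 2\to 1$. For each $a\geq 2$, attach a square $\Delta^1\times\Delta^1$ along its left edge to the arrow $a\to a-1$, and attach a copy of $\Sfin$ along $\ast\to S^0$ to the right edge of this square. Call the resulting $\infty$-category $\cE$. Its \textbf{distinguished cones} are the tower with cone point $\infty$, the attached squares, and the pushout squares in the copies of $\Sfin$. Each is a cone over a tower or over a cospan.

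\begin{defn}
An \textbf{abstract Postnikov tower} on $\cV$ is a section $\Phi\colon\cV\lrar\cV^\cE$ of $\ev_\infty$ such that each $\Phi(X)$ takes the distinguished cones to limit cones. If $\cV$ is SM and $\Phi$ is a lax SM section, it is called \textbf{multiplicative}.
\end{defn}

Thus $\Phi(X)$ consists of a tower $\{P_a\}$ with limit $X$, parametrized spectra $K_a$, and squares exhibiting $P_a\lrar P_{a-1}$ as a pullback of the zero section of $K_a$.

\begin{defn}
Let $\cV$ be SM and $r\in\{0,1\}$. We call $\Phi$ \textbf{$\tau_{\leq r}$-constant} if the functor $\tau_{\leq r}\Map(1_\cV,-)$ inverts all arrows of all the diagrams $\Phi(X)$.
\end{defn}

For a space $X$, we regard $\pi_a(X)$ as a local system on $\tau_{\leq 1}X$. For $a\geq 2$, this gives a functor $\pi_a\colon\cS\lrar\Loc$ preserving finite products.

\begin{pro}\label{p:spaces}
There is an abstract Postnikov tower on $\cS$ with $P_a=\tau_{\leq a}$ and $K_a\simeq\Sigma^{a+1}\rH\pi_a$, whose squares are squares of spaces over $\tau_{\leq 1}X$. It is $\tau_{\leq 1}$-constant and preserves finite products.
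\end{pro}

\begin{proof}
The tower of truncations of a space $X$ converges to $X$. Fix $a\geq 2$ and write $U=\tau_{\leq a}X$, $W=\tau_{\leq a-1}X$ and $B=\tau_{\leq 1}X$. The pushout $Q=W\amalg_UB$ is a family of pointed spaces over $B$, whose stalk $Q_b$ is the cofiber of the map of fibers $U_b\lrar W_b$. Working stalkwise, put
$$
K_a=\tau_{\leq a+1}\Sigma^\infty Q\in\cT_B\cS.
$$
The pushout square, followed by the unit $Q\lrar\Omega^\infty K_a$, is a square over $B$
\begin{equation}\label{e:square}\vcenter{\xymatrix{
U\ar[r]\ar[d] & B\ar[d]^0\\
W\ar[r]_-{k_a} & \Omega^\infty K_a.
}}\end{equation}
All of this is functorial in $X$, so we obtain a section $\Phi\colon\cS\lrar\cS^\cE$.

Fix $b\in B$. The spaces $U_b$ and $W_b$ are simply connected, and the only nontrivial homotopy group of the pair is $\pi_{a+1}(W_b,U_b)\cong\pi_a(X)_b$. By the relative Hurewicz theorem, $\widetilde{\rH}_i(Q_b)=0$ for $i\leq a$, and the composite
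$$
\pi_{a+1}(W_b,U_b)\lrar\pi_{a+1}(\Sigma^\infty Q_b)\lrar\widetilde{\rH}_{a+1}(Q_b)
$$
is an isomorphism. By the Hurewicz theorem for connective spectra, $\Sigma^\infty Q_b$ has no homotopy in degrees $\leq a$ and the second map is an isomorphism. Hence $(K_a)_b$ is concentrated in degree $a+1$, and the first map is an isomorphism. As this map is natural in $(X,b)$, it gives a natural equivalence $K_a\simeq\Sigma^{a+1}\rH\pi_a(X)$. It also shows that the fiber of \eqref{e:square} over $b$ induces an equivalence between the homotopy fibers of its vertical maps. Since $W_b$ is connected and $b$ is arbitrary, \eqref{e:square} is Cartesian.

Every arrow of $\Phi(X)$ is a map between spaces over $B$ with simply connected fibers, so $\Phi$ is $\tau_{\leq 1}$-constant. Preservation of finite products can be checked at each object of $\cE$, where it holds because $\tau_{\leq a}$ and $\Sigma^{a+1}\rH\pi_a$ preserve them.
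\end{proof}

\section{Postnikov towers of enriched categories}\label{s:enriched}

This section contains the inductive step. Throughout, $\cV$ is an SM $\infty$-category.

\subsection{The inductive step}

\begin{thm}\label{t:step}
Let $\Phi$ be a $\tau_{\leq 0}$-constant multiplicative abstract Postnikov tower on $\cV$. Then
$$
\Phi_{\Cat}=L\circ\Cat(\Phi)\colon\Cat(\cV)\lrar\Cat(\cV)^\cE,\qquad\Phi_{\Cat}(\CC)_i=(\Phi_i\CC)^\wedge
$$
is a $\tau_{\leq 1}$-constant abstract Postnikov tower on $\Cat(\cV)$. If $\cV$ is Cartesian and $\Phi$ preserves finite products, then so does $\Phi_{\Cat}$.
\end{thm}

The proof rests on the following way of recognizing limits.

\begin{lem}\label{l:limits}
Let $\cJ$ be the category indexing cospans or the one indexing towers, and let $\CC\colon\cJ^\triangleleft\lrar\Cat(\cV)$ be a cone with vertex $\CC_v$. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item the functor $\tau_{\leq 1}\Ob$ inverts all arrows of the cone;
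\item for all $x,y\in\CC_v$, the induced cone exhibits $\CC_v(x,y)$ as $\lim_j\CC_j(x_j,y_j)$.
\end{enumerate}
Then $\CC$ is a limit cone.
\end{lem}

\begin{proof}
Put $B=\tau_{\leq 1}\Ob\CC_v$ and $X=\lim_j\Ob\CC_j$. By (i), $\Ob\CC$ is a cone of spaces over $B$, all with simply connected fibers. Fix $b\in B$ and let $F_j$ be the fiber of $\Ob\CC_j$ over $b$. Since $\cJ$ is weakly contractible, $X$ is a space over $B$ with fiber $\lim_jF_j$. Since $\cJ$ is free on a graph, this fiber is the equalizer of two maps
$$
\prod_{\text{vertices }j}F_j\rightrightarrows\prod_{\text{edges }j\to j'}F_{j'}.
$$
Both products are simply connected. The equalizer maps to the first product, with fibers that are path spaces in the second, so it is connected.

Thus $\Ob\CC_v$ and $X$ both have connected fibers over $B$, and $\Ob\CC_v\lrar X$ is bijective on $\pi_0$. By (ii) and \ref{i:limits}, the limit $\lim_j\CC_j$ exists and the functor $\CC_v\lrar\lim_j\CC_j$ is fully faithful and essentially surjective. It is an equivalence by \ref{i:completion}.
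\end{proof}

\begin{proof}[Proof of Theorem \ref{t:step}]
We have $\Phi_{\Cat}(\CC)_\infty\simeq\CC^\wedge\simeq\CC$, so $\Phi_{\Cat}$ is a section. For an arrow $i\to i'$ of $\cE$, the functor $\rh(\Phi_i\CC)\lrar\rh(\Phi_{i'}\CC)$ is the identity on objects, and it is bijective on morphisms because $\Phi$ is $\tau_{\leq 0}$-constant. Completion does not change homotopy categories up to equivalence. So by \eqref{e:core}, the functor $\tau_{\leq 1}\Ob$ inverts all arrows of $\Phi_{\Cat}(\CC)$. In other words, $\Phi_{\Cat}$ is $\tau_{\leq 1}$-constant.

Now restrict $\Phi_{\Cat}(\CC)$ to a distinguished cone. We have just verified condition (i) of Lemma \ref{l:limits}. Any two objects at the vertex come, up to equivalence, from objects $x,y$ of $\CC$. Their cone of mapping objects is then the corresponding cone in $\Phi(\CC(x,y))$, which is a limit cone. This is condition (ii), so the lemma applies.

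Finally, if $\Phi_i$ preserves finite products, then so does $\CC\mapsto\Phi_i\CC$. Completion preserves them too, since a finite product of Dwyer--Kan equivalences is a Dwyer--Kan equivalence.
\end{proof}

\begin{rem}
In Lemma \ref{l:limits}, one cannot replace $\tau_{\leq 1}$ by $\tau_{\leq 0}$. For a nontrivial group $G$, the square of $\infty$-categories with $BG$ in the terminal corner and a point elsewhere is Cartesian on mapping spaces, but $\ast\times_{BG}\ast\simeq G$.
\end{rem}

\subsection{General tensor products}
Only the Cartesian case is used later, and there multiplicativity comes from the preservation of products. For other tensor products it is extra structure, which the following formal argument supplies.

\begin{pro}\label{p:lax}
The tower $\Phi_{\Cat}$ of Theorem \ref{t:step} is always multiplicative.
\end{pro}

\begin{proof}
The tensor product of enriched $\infty$-categories is induced by the exterior products $\Cat(\cV)\times\Cat(\cW)\lrar\Cat(\cV\times\cW)$, which are the Cartesian products in the unstraightening of $\Cat(-)$. In particular, $\Cat(-)$ preserves SM functors \cite[\S 3.6 and Corollary 5.7.11]{GH15}. The functor $L$ is natural in $\cV$ and takes exterior products to pointwise exterior products. It thus defines a product-preserving map between the unstraightenings of $\Cat((-)^\cI)$ and $\Cat(-)^\cI$, so it is SM, naturally in $\cI$.

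Next we factor $\Phi$ through its comma category. Let $\cU$ be the $\infty$-category of arrows $M\lrar\Phi(X)$, with $M\in\cV^\cE$ and $X\in\cV$, which are equivalences at $\infty\in\cE$. It is SM, with tensor product $M\otimes M'\lrar\Phi(X)\otimes\Phi(X')\lrar\Phi(X\otimes X')$. The projections $p\colon\cU\lrar\cV$ and $q\colon\cU\lrar\cV^\cE$ are SM, and $\ev_\infty q\simeq p$ as SM functors. The functor $p$ has the right adjoint $s\colon X\mapsto\id_{\Phi(X)}$, with $ps=\id$ and $qs=\Phi$.

By \ref{i:change}, $\Cat(s)$ is right adjoint to the SM functor $\Cat(p)$. It is therefore lax SM, and the counit is an SM transformation \cite[Corollary 7.3.2.7]{Lur17}. Hence $\Phi_{\Cat}=L\circ\Cat(q)\circ\Cat(s)$ is lax SM, and $\ev_\infty\Phi_{\Cat}\simeq\Cat(p)\circ\Cat(s)\simeq\id$ as lax SM functors.
\end{proof}

\begin{rem}
In \cite{HNP20}, a tower is called $0$-connected if $\Map(1_\cV,-)$ takes its arrows to maps with connected fibers. This condition follows from being $\tau_{\leq 1}$-constant and implies being $\tau_{\leq 0}$-constant. Theorem \ref{t:step} and Proposition \ref{p:lax} therefore contain the general enriched statement \cite[Theorem 4.10]{HNP20}.
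\end{rem}

\section{$k$-invariants and local systems on $(\infty,n)$-categories}\label{s:local}

We now specialize to higher categories. Write $\Cat_n(-)$ for the $n$-fold iterate of $\Cat(-)$. As in \cite[\S 5]{HNP20}, we take $\Cat_{(\infty,n)}=\Cat_n(\cS)$. The \textbf{$(n+a,n)$-categories} form the full subcategory $\Cat_n(\cS_{\leq a})$, where $\cS_{\leq a}$ denotes the $a$-truncated spaces, and $\Ho_{(n+a,n)}$ is left adjoint to its inclusion.

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:step} $n$ times to the tower of Proposition \ref{p:spaces}. The result is an abstract Postnikov tower on $\Cat_{(\infty,n)}$ which preserves finite products. Its $a$-th stage is the transformation $\id\lrar\Cat_n(\tau_{\leq a})$. By \ref{i:change}, applied to the reflection of $\cS$ onto $\cS_{\leq a}$, this is the unit $\id\lrar\Ho_{(n+a,n)}$. In the same way, its $a$-th parametrized spectrum $K^n_a(\cC)$ has base $\Cat_n(\tau_{\leq 1})(\cC)=\Ho_{(n+1,n)}\cC$, and the maps from the tower to this base are the canonical ones. It remains to set $\rH\pi_a(\cC)=\Sigma^{-a-1}K^n_a(\cC)$.
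\end{proof}

\subsection{Parametrized spectra of enriched $\infty$-categories}
To identify $\rH\pi_a(\cC)$, we describe all parametrized spectra through their mapping objects. Let $\cV$ be Cartesian with finite limits, and put $\cI=\Sfin$.

Let $E\colon\cI\lrar\Cat(\cV)$ be any functor. Since $\ast\in\cI$ is initial, we can pull back each $E(T)$ along $\Ob E(\ast)\lrar\Ob E(T)$. This gives a diagram with a fixed space of objects, that is, a categorical algebra $RE$ in $\cV^\cI$:
$$
\Ob RE=\Ob E(\ast),\qquad RE(x,y)=\big(T\mapsto E(T)(x,y)\big).
$$
For $M\in\cV^\cI$ we have $\Map(1,M)\simeq\Map(1,M(\ast))$, so a categorical algebra in $\cV^\cI$ is complete exactly when its value at $\ast$ is. We thus obtain a functor $R\colon\Cat(\cV)^\cI\lrar\Cat(\cV^\cI)$. It commutes with evaluation at $\ast$ and with precomposition by $\Sigma$. For $\DD\in\Cat(\cV^\cI)$, the maps $\DD_T\lrar\DD_T^\wedge$ are fully faithful, and invertible for $T=\ast$. Hence
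\begin{equation}\label{e:RL}
RL\simeq\id.
\end{equation}

\begin{pro}[{cf.\ \cite[Proposition 5.10]{HNP20}}]\label{p:tangent}
The functor $R$ restricts to an equivalence $\cT\Cat(\cV)\simeq\Cat(\cT\cV)$.
\end{pro}

\begin{proof}
If $E$ is excisive, then so is each $RE(x,y)$, by \ref{i:limits}. To construct an inverse, we use Goodwillie's construction \cite[\S 1]{Goo03}
$$
E^+(T)=E(\ast)\times_{E(\Sigma T)}E(\ast).
$$
There is a natural map $E\lrar E^+$, which is an equivalence when $E$ is excisive.

Call a map in $\Cat(\cV)^\cI$ an \textbf{embedding} if it is pointwise fully faithful and is an equivalence at $\ast$. The functor $R$ inverts embeddings by definition. So does $(-)^+$, for the following reason. By completeness, a fully faithful functor $\CC\lrar\CC'$ is an inclusion of components on spaces of objects, so its diagonal is an equivalence by \ref{i:limits}. For any $\BB\lrar\CC$, base change of this diagonal gives an equivalence
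\begin{equation}\label{e:loops}
\BB\times_{\CC}\BB\simeq\BB\times_{\CC'}\BB.
\end{equation}

Let $\DD\in\Cat(\cT\cV)$ and $F=L\DD$. For a pushout $T_3=T_1\amalg_{T_0}T_2$, the comparison map
$$
F(T_0)\lrar F(T_1)\times_{F(T_3)}F(T_2)
$$
is fully faithful, because all objects of $F(T_0)$ come from $\DD$ and the mapping objects of $\DD$ are excisive. In particular, $F\lrar F^+$ is an embedding. Moreover, the comparison map of $F^+$ for a given pushout square arises from that of $F$ for the suspended square by applying $F(\ast)\times_{(-)}F(\ast)$. By \eqref{e:loops} it is an equivalence, so $F^+$ is excisive.

We claim that $\DD\mapsto(L\DD)^+$ is inverse to $R$. For $E\in\cT\Cat(\cV)$, the fully faithful maps $(RE)_T\lrar E(T)$ induce a natural embedding $LRE\lrar E$. Together with the embedding $L\DD\lrar(L\DD)^+$, this gives natural equivalences
\[
(LRE)^+\simeq E^+\simeq E\qquad\text{and}\qquad R\big((L\DD)^+\big)\simeq RL\DD\simeq\DD.\qedhere
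\]
\end{proof}

Setting $R_0=\id$ and $R_n=\Cat(R_{n-1})\circ R$, we obtain equivalences
$$
R_n\colon\cT\Cat_{(\infty,n)}\stackrel{\sim}{\lrar}\Cat_n(\cT\cS)\simeq\Cat_n(\Fam(\Sp))
$$
over $\Cat_{(\infty,n)}$, under which $\Sigma$ corresponds to $\Cat_n(\Sigma)$.

\subsection{The coefficients}
We use the same notion of local system as \cite[Definition 5.14]{HNP20}, which formalizes \cite[Definition 3.5.10]{Lur09b}.

\begin{defn}
A \textbf{local system of abelian groups} on an $(\infty,n)$-category $\cB$ is an object in the fiber of $\Cat_n(\Loc)\lrar\Cat_n(\cS)$ over $\cB$. For $a\geq 2$, we write $\pi_a(\cC)$ for the local system $\Cat_n(\pi_a)(\cC)$ on $\Ho_{(n+1,n)}\cC$.
\end{defn}

By \ref{i:change}, the mapping objects of $\pi_a(\cC)$ are the local systems $\pi_a(\cC(x,y))$.

\begin{proof}[Proof of Theorem \ref{t:coefficients}]
For $n>0$, define the \textbf{stalks} of $E\in\cT_\cB\Cat_{(\infty,n)}$ recursively to be the stalks of the objects $RE(x,y)\in\cT_{\cB(x,y)}\Cat_{(\infty,n-1)}$. So there is one spectrum for each $n$-morphism of $\cB$. The stalk functors are exact by \ref{i:limits}, and jointly conservative by Proposition \ref{p:tangent}. If $\cD\subseteq\Sp$ is a full subcategory closed under finite products, then by \ref{i:change}, $R_n$ identifies the objects having all stalks in $\cD$ with $\Cat_n(\Fam(\cD))$.

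We claim that the objects with connective stalks and those with coconnective stalks form a $t$-structure. The two classes are closed under $\Sigma$ and $\Sigma^{-1}$ respectively. The inclusion $\Fam(\Sp_{\geq 0})\subseteq\Fam(\Sp)$ and its right adjoint, the stalkwise connective cover, preserve finite products. Applying $\Cat_n$, we get a right adjoint $\tau_{\geq 0}$ to the inclusion of the objects with connective stalks. Its counit is an equivalence on bases, so the adjunction restricts to the fiber over $\cB$. On each stalk, the counit is the connective cover.

It follows that the cofiber of $\tau_{\geq 0}E\lrar E$ has stalks in $\Sp_{\leq -1}$. Moreover, if $E'$ has stalks in $\Sp_{\leq -1}$, then $\tau_{\geq 0}E'\simeq 0$. Hence $\Map(E,E')$ is contractible whenever $E$ has connective stalks. This proves the claim. Taking for $\cD$ the spectra concentrated in degree $0$, we see that $\Cat_n(\rH)$ identifies the local systems on $\cB$ with the heart.

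Finally, $K^n_a=L\circ\Cat(K^{n-1}_a)$ by construction, so $RK^n_a\simeq\Cat(K^{n-1}_a)$ by \eqref{e:RL}. Induction and Proposition \ref{p:spaces} give $R_nK^n_a\simeq\Cat_n(\Sigma^{a+1}\rH\pi_a)$. Desuspending $a+1$ times, we conclude that
\[
R_n\big(\rH\pi_a(\cC)\big)\simeq\Cat_n(\rH)\big(\pi_a(\cC)\big).\qedhere
\]
\end{proof}

\begin{thebibliography}{HNP20}

\bibitem[BDG04]{BDG04}
D.~Blanc, W.~G. Dwyer and P.~G. Goerss, \emph{The realization space of a $\Pi$-algebra: a moduli problem in algebraic topology}, Topology \textbf{43} (2004), 857--892.

\bibitem[BP26]{BP26}
W.~Balderrama and P.~Pstr\k{a}gowski, \emph{Unstable synthetic deformations II: Infinitesimal extensions}, arXiv:2601.08812 (2026).

\bibitem[DKS86]{DKS86}
W.~G. Dwyer, D.~M. Kan and J.~H. Smith, \emph{An obstruction theory for simplicial categories}, Indag. Math. \textbf{48} (1986), 153--161.

\bibitem[GH15]{GH15}
D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015), 575--716.

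\bibitem[Goo03]{Goo03}
T.~G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem[HNP18]{HNP18}
Y.~Harpaz, J.~Nuiten and M.~Prasma, \emph{The abstract cotangent complex and Quillen cohomology of enriched categories}, J. Topol. \textbf{11} (2018), 752--798.

\bibitem[HNP20]{HNP20}
Y.~Harpaz, J.~Nuiten and M.~Prasma, \emph{On $k$-invariants for $(\infty,n)$-categories}, arXiv:2011.12723 (2020). Expanded version in Algebr. Geom. Topol. \textbf{25} (2025), 721--790.

\bibitem[Kos25]{Kos25}
R.~Kositsyn, \emph{Deformation theory for $(\infty,n)$-categories}, arXiv:2504.16326 (2025).

\bibitem[Lur09a]{Lur09}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

\bibitem[Lur09b]{Lur09b}
J.~Lurie, \emph{On the classification of topological field theories}, Current Developments in Mathematics 2008, International Press, 2009, 129--280.

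\bibitem[Lur17]{Lur17}
J.~Lurie, \emph{Higher algebra}, 2017, available from the author's webpage.

\end{thebibliography}

\end{document}
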